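\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp Asymptotics of Superior Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of independent and identically distributed random variables is superior if its running record stays above the average record. Scaling analysis predicts that the fraction $S_N$ of superior sequences of length $N$ decays as $N^{-\beta}$. We study this fraction rigorously, using an exact mapping onto a displaced harmonic oscillator with its vacuum state removed. For every parent distribution and every $N$, we prove $\exp(-3\Omega_N/2)\leq S_N\leq \exp(-\Omega_N)$, where $\Omega_N$ is an explicit sum. We then obtain an asymptotic formula for $S_N$ that is exact up to a constant amplitude, together with a necessary and sufficient condition for its validity. The power law holds with relative error $O(1/N)$ for the uniform and exponential distributions, but in general it acquires unbounded corrections. For Gaussian variables, $S_N\simeq C N^{-\beta}(\ln N)^{\nu/2}$ with a second universal exponent $\nu\approx 0.219$. For Poisson variables the leading exponent itself changes, and $S_N=N^{-1+o(1)}$.
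\end{abstract}
\maketitle

\section{Introduction}

Records summarize a long data set by its most exceptional entries, and their statistics are used in subjects from climate science to finance \cite{gw}. The distribution of the largest of $N$ independent variables is classical \cite{ft,sir}. Persistence questions \cite{bms} involve the whole history of the record, and much of what is known about them rests on scaling arguments \cite{bk13,mb,bk14,bkl}.

A basic question of this type was posed by Ben-Naim and Krapivsky \cite{bk13}. Let $x_1,x_2,\ldots$ be independent variables with a common parent distribution, and let $R(x)$ be the probability that $x_1>x$. The running record is $X_n=\max(x_1,\ldots,x_n)$, and its average is $A_n=\langle X_n\rangle$. What is the probability $S_N$ that the sequence is superior, that is, $X_n>A_n$ for all $n\leq N$? They predicted $S_N\sim N^{-\beta}$ when $nR(A_n)$ has a limit $\alpha$, with $\beta=\beta(\alpha)$ the root of
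\begin{equation}
\label{beta-def}
\alpha\int_0^1 dz\,z^{-\beta}e^{\alpha(z-1)}=1.
\end{equation}
Their derivation treats $N$ as continuous and assumes both the power law and a scaling form. The review \cite{gms} reports the same result, and we know of no proof or refinement. The closest rigorous work is that of Klass \cite{klass} on nondecreasing thresholds $A_n$ with $R(A_n)\to 0$ and $nR(A_n)\to\infty$. There, $X_n\leq A_n$ occurs infinitely often with probability one if and only if $\sum_n R(A_n)e^{-nR(A_n)}$ diverges. This criterion gives no decay rate.

Here we determine $S_N$ without scaling assumptions. The parent is any distribution with a finite mean, other than a point mass. It enters only through the numbers
\begin{equation}
\label{alpha-n}
\lambda_n=-\ln[1-R(A_n)],\qquad \alpha_n=n\lambda_n .
\end{equation}
Thus $e^{-\alpha_n}$ is the probability that $X_n\leq A_n$. Our first result holds {\em for every parent and every $N\geq 1$}:
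\begin{equation}
\label{bounds}
e^{-3\Omega_N/2}\leq S_N\leq e^{-\Omega_N},\qquad
\Omega_N=\sum_{n=1}^N\int_{n\lambda_n}^{n\lambda_{n-1}}\frac{da}{a}\,\beta(a),
\end{equation}
with $\lambda_0=\infty$.

Our second result holds {\em whenever $\alpha_n$ is bounded away from zero and infinity}, whether or not it converges. We write $\simeq$ when a ratio tends to one and $\asymp$ when it stays between two positive constants. The letter $C$ denotes positive constants that depend on the parent and may change from line to line. We prove
\begin{equation}
\label{main}
\ln S_N=-\sum_{n=1}^N\frac{\beta(\alpha_n)}{n}-D_N+O(1),\qquad 1+D_N\asymp 1+V_N,
\end{equation}
where $D_N\geq 0$ is nondecreasing, and $V_N$ measures how much $\alpha_n$ oscillates about its running mean,
\begin{equation}
\label{V-def}
V_N=\sum_{n=1}^N\frac{(\alpha_n-\bar\alpha_n)^2}{n},\qquad
\bar\alpha_n=\frac{\alpha_1+\cdots+\alpha_n}{n}.
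\end{equation}
Moreover, with the explicit function $G$ given in \eqref{G-def},
\begin{equation}
\label{sharp}
S_N\simeq C\,G(\alpha_N)\exp\Big[-\sum_{n=1}^N\frac{\beta(\alpha_n)}{n}\Big]
\qquad\text{if and only if}\qquad V_\infty<\infty .
\end{equation}

These results confirm the exponent \eqref{beta-def}, and they show when the decay is a pure power law. For example,
\begin{align}
\label{uniform}
S_N&=C\,N^{-\beta(1)}\,[1+O(1/N)] &&\text{(uniform parent)},\\
\label{gauss}
S_N&\simeq C\,N^{-\beta(e^{-\gamma})}\,(\ln N)^{\nu/2} &&\text{(Gaussian parent)}.
\end{align}
Here $\gamma$ is the Euler constant, and $\beta(1)=0.450265$ and $\beta(e^{-\gamma})=0.621127$ are the values found in \cite{bk13}. The new exponent $\nu\approx0.219$ is given by \eqref{nu}.

Our method combines several known tools. The planar Poisson representation of extremes \cite{jp71} leads to an infinite-server queue with time-dependent rates \cite{emw}, whose busy period is well understood when the rates are constant \cite{gs}. A count of exceedances was also used for ordered maxima in \cite{bkl}. We use the oscillator representation of birth-death processes \cite{doi}, a norm weighted by the evolving distribution \cite{sz}, and a moving frame as in adiabatic theory \cite{kato}. The ``if'' part of \eqref{sharp} is analogous to the Levinson and Hartman-Wintner theorems for linear differential equations \cite{mse}; see also \cite{iba} for survival in asymptotically homogeneous Markov chains. The new ingredient is the identity \eqref{key}, which makes the evolution exactly self-adjoint, with a generator whose derivative has rank one.

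The paper proceeds as follows. Section II develops the mapping and treats the uniform distribution. Section III proves the bounds \eqref{bounds}. Section IV proves \eqref{main} and \eqref{sharp}, and characterizes the parents for which scaling holds. We evaluate these formulas for smooth parents in section V, compare with inferior records in section VI, and summarize in section VII.

\section{Uniform Parent Distribution}

For the uniform distribution on the unit interval, $A_n=n/(n+1)$, so $\lambda_n=\ln(1+1/n)$ and $\alpha_n=1+O(1/n)$. Until the last step of this section, we use only that $\lambda_n$ is positive, finite, and nonincreasing. This is true for every parent, because $A_n$ is nondecreasing and $X_n$ is not constant.

We first recast superiority as the survival of a population. Scatter Poisson points with unit density in a quadrant, and let $y_i$ be the lowest height among points with abscissa in $(i-1,i]$. The $y_i$ are independent, and the event $y_i\leq\lambda_n$ has probability $R(A_n)$. For fixed $i$ these events are nested, as are the events $x_i>A_n$, so the two families have the same joint law. Hence $X_n>A_n$ corresponds to the rectangle $[0,n]\times[0,\lambda_n]$ containing a point.

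Now move the corner of the rectangle $[0,t]\times[0,\lambda]$ along a staircase: from $(1,\lambda_1)$ right to $(2,\lambda_1)$, down to $(2,\lambda_2)$, right to $(3,\lambda_2)$, and so on. Each rectangle met between $(n,\lambda_n)$ and $(n+1,\lambda_{n+1})$ contains one of these two rectangles. Therefore $S_N$ is exactly the probability that the moving rectangle is never empty up to the corner $(N,\lambda_N)$.

We describe the motion by the area $a=t\lambda$ and the time $\tau=\frac12\ln(t\lambda_1/\lambda)$. An overdot denotes $d/d\tau$. With $\epsilon=1$ on horizontal segments and $\epsilon=-1$ on vertical ones, we have $\dot a=2\epsilon a$. Let $P_j$ be the probability that the rectangle has never been empty and now holds $j$ points. On horizontal segments, points enter at rate $2a$. On vertical segments each point leaves at rate $2$, since the heights of the enclosed points are uniform and independent of the past counts. Thus
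\begin{equation}
\label{master}
\dot P_j=(1+\epsilon)\,a\,(P_{j-1}-P_j)+(1-\epsilon)\,[(j+1)P_{j+1}-jP_j]
\end{equation}
for $j\geq1$, with $P_0=0$. The survival probability is $S=\sum_jP_j$.

Without the survival condition, the count has distribution $\pi_j=e^{-a}a^j/j!$. The ratio $g_j=P_j/\pi_j$ is the probability of survival given the current count. To find its shape, condition on the points outside the current rectangle. Consider those rectangles visited so far that contain no outside point, and let $t_*$ be the infimum of their widths, $1\leq t_*\leq t$. Earlier rectangles are at least as tall as the current one. Survival therefore means that some inside point has abscissa at most $t_*$, and $g_j=\langle 1-(1-t_*/t)^j\rangle$. This is a nondecreasing concave function of $j$ with $g_0=0$, so
\begin{equation}
\label{concave}
0\leq g_j-g_{j-1}\leq g_j/j .
\end{equation}

Next, we symmetrize \eqref{master} by setting $\psi_j=P_j/\sqrt{\pi_j}$ and $r=\sqrt a$. All vectors have components $j\geq1$, with the convention $\psi_0=0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Euclidean inner product and norm, so that $S=(\sqrt\pi,\psi)$. Define $(b\psi)_j=\sqrt{j+1}\,\psi_{j+1}$, $(b^\dagger\psi)_j=\sqrt j\,\psi_{j-1}$, and $(\hat\jmath\psi)_j=j\psi_j$. Since $d\ln\sqrt{\pi_j}/d\tau=\epsilon(j-a)$ and $\dot r=\epsilon r$, equation \eqref{master} becomes
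\begin{equation}
\label{psi-eq}
\dot\psi=-H_a\psi+\dot r\,J\psi,\qquad H_a=\hat\jmath+r^2-r(b+b^\dagger),\qquad J=b^\dagger-b .
\end{equation}
The operator $H_a$ is symmetric and $J$ is antisymmetric. For a vector written as $\psi_j=\sqrt{\pi_j}\,g_j$, we have
\begin{equation}
\label{form}
(H_a\psi)_j=\sqrt{\pi_j}\,\big[a(g_j-g_{j+1})+j(g_j-g_{j-1})\big],\qquad
(\psi,H_a\psi)=\sum_{j\geq1}j\pi_j(g_j-g_{j-1})^2 .
\end{equation}

The spectrum of $H_a$ is governed by the function
\begin{equation}
\label{h-def}
h(\theta)=\sum_{k\geq0}\frac{a^k}{k!\,(k-\theta)},\qquad
a\,h(\theta-1)=a\,\partial_a h(\theta)=e^a+\theta\,h(\theta),
\end{equation}
where the identities follow term by term. This function is positive for $\theta<0$, and it increases from $-\infty$ to $\infty$ between consecutive poles. For $\theta<1$ we have $h(\theta-1)=\int_0^1dz\,z^{-\theta}e^{az}$. Hence \eqref{beta-def} says that $\beta(a)$ is the unique zero of $h$ in $(0,1)$. It is a smooth function of $a$, with
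\begin{equation}
\label{beta-prime}
\beta'(a)=-\frac{e^a}{a\,h'(\beta)}<0 .
\end{equation}
Setting $\theta=\beta+1$ in \eqref{h-def} gives $h(\beta+1)=-e^a/(\beta+1)<0$. All other zeros of $h$ therefore exceed $\beta+1$.

If the site $j=0$ is restored, $H_a$ becomes the displaced oscillator $\mathcal H=(b^\dagger-r)(b-r)$. Its eigenvalues are $k=0,1,2,\ldots$, and its $k$th eigenvector has squared overlap $\pi_k>0$ with the vacuum vector $e_0$. Decoupling one site is a perturbation of finite rank, so $H_a$ is self-adjoint with discrete spectrum. An eigenvector $f$ of $H_a$ with eigenvalue $\theta$ is determined by $f_1\neq0$. Extended by $f_0=0$, it obeys $(\mathcal H-\theta)f=-rf_1e_0$. No eigenvector of $\mathcal H$ is orthogonal to $e_0$, so $\theta$ is not an eigenvalue of $\mathcal H$, and $f_0=0$ gives $(e_0,(\mathcal H-\theta)^{-1}e_0)=e^{-a}h(\theta)=0$. Thus the eigenvalues of $H_a$ are simple, and they are zeros of $h$.

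The zero $\beta$ is indeed an eigenvalue, with unit eigenvector
\begin{equation}
\label{ground}
\varphi_j\propto\sqrt{\pi_j}\,g^*_j,\qquad g^*_j=\int_0^1dz\,z^{-\beta-1}e^{az}\big[1-(1-z)^j\big]>0 .
\end{equation}
To check this, note that for $g=g^*$ the bracket in \eqref{form} equals $\int_0^1dz\,z^{-\beta}\partial_z[1-e^{az}(1-z)^j]$. Integration by parts turns this into $\beta g^*_j-\beta h(\beta)=\beta g^*_j$. We conclude that {\em $H_a$ has ground state energy $\beta(a)$ and a gap larger than one}.

We now remove the term containing $J$ from \eqref{psi-eq} by the rotation $U=e^{-rJ}$. To justify the manipulations, we work with vectors for which all the norms $\|\psi\|_k=\|k^{\hat\jmath}\psi\|$, $k\geq1$, are finite. This class contains $\sqrt\pi$ and $\varphi$, which are smooth in $a$ in each norm. It also contains the solution $\psi$, because $0\leq\psi_j\leq\sqrt{\pi_j}$. The power $J^m$ is a sum of $2^m$ weighted shifts by at most $m$ sites, with weights at most $\sqrt{(j+m)!/j!}\leq\sqrt{m!\,2^{j+m}}$. Hence $\|J^m\psi\|_k\leq(3k)^m\sqrt{m!}\,\|\psi\|_{2k}$. The series for $U$ therefore converges in each norm and can be differentiated term by term. Since $J$ is antisymmetric, $U$ preserves inner products.

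The rotated vector obeys
\begin{equation}
\label{rotated}
\frac{d}{d\tau}\,U\psi=-K_a\,U\psi,\qquad K_a=UH_aU^{-1}.
\end{equation}
Because the site $j=0$ is missing, $[b,b^\dagger]=1+\Pi$, where $\Pi$ projects onto the site $j=1$. Consequently, $[H_a,J]=b+b^\dagger-2r(1+\Pi)$, while $\partial_rH_a=2r-b-b^\dagger$. The unbounded terms cancel in the sum, and we obtain the key identity
\begin{equation}
\label{key}
\frac{dK_a}{da}=\frac{1}{2r}\,U\big(\partial_rH_a+[H_a,J]\big)U^{-1}=-U\,\Pi\,U^{-1}.
\end{equation}

Let $u_a=U\varphi$ be the ground state of $K_a$, and let $L_a=K_a-\beta(a)$. Differentiating $L_au_a=0$ and using \eqref{key}, we find $\beta'(a)=-\varphi_1^2$ and $L_au_a'=U(\Pi-\varphi_1^2)\varphi$. The last vector has norm $\varphi_1(1-\varphi_1^2)^{1/2}$, which lies in $(0,\frac12]$. Since $u_a'$ is orthogonal to $u_a$ and the gap exceeds one, we have
\begin{equation}
\label{lipschitz}
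0<\|u_a'\|\leq\tfrac12,\qquad \|dK_a/da\|=1,\qquad \|dL_a/da\|\leq1 .
\end{equation}

We split the solution into its length $\|\psi\|$ and its direction $v=U\psi/\|\psi\|$. The excess energy is $E=(v,L_av)\geq0$, and we set $D=\int_0^\tau E\,d\tau'$. The quantity $D_N$ in \eqref{main} is the value of $D$ at the corner $(N,\lambda_N)$. Initially $\psi=\sqrt\pi$, so \eqref{rotated} gives
\begin{equation}
\label{split}
\|\psi\|=\sqrt{1-e^{-\alpha_1}}\,\exp\Big[-\int_0^\tau\beta(a)\,d\tau'-D\Big],\qquad \dot v=-L_av+Ev .
\end{equation}
Equations \eqref{concave} and \eqref{form} show that $(\psi,H_a\psi)\leq\|\psi\|^2$, that is, $E\leq1-\beta$. The gap gives $E\geq1-(u_a,v)^2$. Also, $(u_a,v)>0$ because $\varphi$ and $\psi$ are positive. Hence, at all times,
\begin{equation}
\label{apriori}
E\leq1,\qquad (u_a,v)\geq\sqrt{\beta(a)},\qquad \|v-u_a\|^2\leq2E .
\end{equation}

Finally, suppose that $\alpha_n=\alpha+O(1/n)$ with $\alpha>0$, as for the uniform parent. At the $N$th corner $e^\tau=N\sqrt{\alpha_1/\alpha_N}$, so $a=\alpha+O(e^{-\tau})$ along the staircase. By \eqref{rotated} and \eqref{lipschitz}, the vector $\chi=e^{\beta(\alpha)\tau}U\psi$ obeys
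\begin{equation*}
\|\dot\chi+L_\alpha\chi\|\leq Ce^{-\tau}\|\chi\| .
\end{equation*}
For large $\tau$, its component $\chi_\parallel=(u_\alpha,\chi)$ satisfies $\chi_\parallel\asymp\|\chi\|$ by \eqref{apriori}. Therefore $d\ln\chi_\parallel/d\tau=O(e^{-\tau})$. It follows that $\chi_\parallel$ approaches a positive limit with error $O(e^{-\tau})$, and that $\|\chi\|$ is bounded. The orthogonal component is damped at a rate larger than one and is driven by a term of order $e^{-\tau}$, so it is also $O(e^{-\tau})$. Substituting into $S=e^{-\beta(\alpha)\tau}(U\sqrt\pi,\chi)$, we obtain
\begin{equation}
\label{pure}
S_N=C\,N^{-\beta(\alpha)}\,[1+O(1/N)].
\end{equation}
This proves \eqref{uniform}. It also covers the exponential parent, for which $A_n=1+\frac12+\cdots+\frac1n$ and $\alpha_n=e^{-\gamma}+O(1/n)$.

\section{General Parent Distributions}

We now prove the bounds \eqref{bounds} for an arbitrary parent. They rest on a comparison of $\beta(a)$ with an elementary function,
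\begin{equation}
\label{compare}
\beta(a)\leq\kappa(a)\leq\tfrac32\,\beta(a),\qquad \kappa(a)=\frac{a}{e^a-1}.
\end{equation}
The first inequality is the variational bound obtained from \eqref{form} with $g_j=1$ for all $j\geq1$. For the second, multiply $h(\beta)=0$ by $1-\beta$ and use $(1-\beta)/(k-\beta)\leq1/k$ for $k\geq1$. This gives
\begin{equation}
\label{inverse}
\frac1\beta\leq1+\sum_{k\geq1}\frac{a^k}{k\,k!}.
\end{equation}
Since $1/\kappa=\sum_{k\geq0}a^k/(k+1)!$, we find
\begin{equation*}
\frac{3}{2\kappa}-\frac1\beta\geq\frac12+\sum_{k\geq1}\frac{(k-2)\,a^k}{2k\,(k+1)!}
\geq\frac12-\frac a4+\frac{a^3}{144}+\frac{a^4}{480}.
\end{equation*}
The right side is clearly positive for $a\leq2$. For $a>2$ it is at least $\frac14+\frac14+\frac{a^3}{90}-\frac a4$. By the inequality of arithmetic and geometric means, this is at least $3a/1440^{1/3}-a/4>0$. This proves \eqref{compare}. Equations \eqref{compare} and \eqref{inverse} also show that $\beta(a)$ decreases from $1$ to $0$, and that $\kappa/\beta\to1$ both for $a\to0$ and for $a\to\infty$.

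For the lower bound on $S_N$, we sum \eqref{master} over $j$ and get $\dot S=-(1-\epsilon)P_1$. Since $g_j\geq g_1$, we have $P_1/S\leq\pi_1/(1-\pi_0)=\kappa(a)$. Thus $\ln S$ is constant on horizontal segments, and on vertical segments it drops by at most $\kappa(a)\,|da|/a$. The initial value is $S_1=1-e^{-\alpha_1}=\exp[-\int_{\alpha_1}^\infty da\,\kappa(a)/a]$. Therefore
\begin{equation}
\label{lower}
-\ln S_N\leq\sum_{n=1}^N\int_{n\lambda_n}^{n\lambda_{n-1}}\frac{da}{a}\,\kappa(a)\leq\tfrac32\,\Omega_N .
\end{equation}

For the upper bound, let $\Lambda(a)=\int_a^\infty da'\,\beta(a')/a'$. Along the staircase $|da|/a=2\,d\tau$. The integrals of $\beta$ over the vertical and the horizontal segments, up to the $N$th corner, are then
\begin{equation}
\label{segments}
2\int_{\rm ver}\beta\,d\tau=\Omega_N-\Lambda(\alpha_1),\qquad
2\int_{\rm hor}\beta\,d\tau=\Omega_N-\Lambda(\alpha_N).
\end{equation}
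The first equation is the definition of $\Omega_N$. The second follows from it because $\dot\Lambda=-2\epsilon\beta$. Inserting \eqref{segments} into \eqref{split} yields the exact formula
\begin{equation}
\label{exact}
S_N=\Big[\sqrt{1-e^{-\alpha_1}}\;e^{\Lambda(\alpha_1)/2}\Big]\,
\Big[(U\sqrt\pi,v)\;e^{\Lambda(\alpha_N)/2}\Big]\,e^{-\Omega_N-D_N}.
\end{equation}
The inequality $\beta\leq\kappa$ gives $e^{\Lambda(a)}\leq1/(1-e^{-a})$, and the Cauchy-Schwarz inequality gives $(U\sqrt\pi,v)\leq\sqrt{1-e^{-\alpha_N}}$. Both brackets are therefore at most one. Since $D_N\geq0$, the proof of \eqref{bounds} is complete.

In particular, a sequence remains superior forever with positive probability if and only if $\Omega_N$ is bounded. For large $\alpha_n$ we have $\beta(\alpha_n)/n\simeq\lambda_ne^{-n\lambda_n}$, which has the form of the terms in the series of Klass. When $\Omega_N\to\infty$ and $\alpha_n$ tends to zero or to infinity, \eqref{lower} and $\kappa/\beta\to1$ give $\ln S_N\simeq-\Omega_N$.

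The bounds also apply when $\alpha_n$ oscillates without limit, as for a Poisson parent. Let $\ell_k=-\ln[1-R(k)]$, so that $\ell_{k-1}/\ell_k\asymp k$, and let $n_k$ be the first $n$ with $A_n\geq k$. Since the record is a nonnegative integer,
\begin{equation*}
A_n-k=\sum_{i\geq k}\big(1-e^{-n\ell_i}\big)-\sum_{0\leq i<k}e^{-n\ell_i}.
\end{equation*}
If $n\ell_{k-1}\leq1$, the first sum is $O(1/k)$ and the second is at least $1/e$. If $n\ell_{k-1}\geq2\ln k$, the first sum is at least $(\ln k)/(Ck)$ and the second is at most $1/k$. Hence $1<n_k\ell_{k-1}\leq3\ln k$ for large $k$. For $n_k\leq N<n_{k+1}$ we have $\lambda_N=\ell_k$, and so $\ln N\simeq\ln(1/\lambda_N)\simeq k\ln k$. Because $\beta(a)\to1$ as $a\to0$, the term $n=n_k$ in $\Omega_N$ is asymptotic to $\ln k$. Summing over $k$ gives $\Omega_N\simeq\ln N$. The upper bound in \eqref{bounds} now matches the trivial bound $S_N\geq R(A_N)$, which comes from the event $x_1>A_N$. Therefore
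\begin{equation}
\label{poisson}
S_N=N^{-1+o(1)}\qquad\text{(Poisson parent)}.
\end{equation}
A tail that decays faster than any power thus need not produce the exponent $0.621127$.

\section{Asymptotic Behavior}

To prove \eqref{main} and \eqref{sharp}, we assume that $\alpha_n$ is bounded away from zero and infinity. The area $a$ then stays in a compact subinterval of $(0,\infty)$. The $n$th horizontal segment has duration $\frac12\ln(1+1/n)$, and on it $a=\alpha_n+O(1/n)$. By \eqref{segments}, the difference $\Omega_N-\Lambda(\alpha_N)-\sum_{n\leq N}\beta(\alpha_n)/n$ converges. Equation \eqref{exact} becomes
\begin{equation}
\label{reduced}
S_N\simeq C\,(U\sqrt\pi,v)\,e^{-\Lambda(\alpha_N)/2}\exp\Big[-\sum_{n=1}^N\frac{\beta(\alpha_n)}{n}-D_N\Big].
\end{equation}
The factor $(U\sqrt\pi,v)=S/\|\psi\|$ stays between two positive constants, because \eqref{concave} implies $g_1\leq g_j\leq jg_1$. It remains to compare $D_N$ with $V_N$.

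We first express $V_N$ as an integral. Define the running mean $\bar a$ of the area, its lag $\delta$, and the integrated squared lag $W$ by
\begin{equation}
\label{mean}
\dot{\bar a}=(1+\epsilon)(a-\bar a),\qquad \bar a(0)=\alpha_1,\qquad \delta=|a-\bar a|,\qquad W=\int_0^\tau\delta^2\,d\tau' .
\end{equation}
Equivalently, $t\bar a=\alpha_1+\int_1^ta\,dt'$. On the $n$th horizontal segment $\bar a=\bar\alpha_n+O(n^{-1}\ln 2n)$. The horizontal segments therefore contribute $W_{\rm hor}=V_N/2+O(1)$ to $W$. The derivative of $(a-\bar a)^3$ equals $6\bar a\delta^2$ on horizontal segments and $-6a\delta^2$ on vertical ones. Since $(a-\bar a)^3$ is bounded, $\int_{\rm ver}a\delta^2d\tau=\int_{\rm hor}\bar a\delta^2d\tau+O(1)$. Thus, at the $N$th corner,
\begin{equation}
\label{WV}
1+W\asymp1+W_{\rm hor}\asymp1+V_N .
\end{equation}

To bound $D$ from above, we compare $v$ with the ground state $\bar u=u_{\bar a}$ at the mean area. Write $u=u_a$ and $L=L_a$. From \eqref{lipschitz} and \eqref{mean} we have $\|\bar u-u\|\leq\delta/2$, $\|\dot{\bar u}\|\leq\delta$, and $\|L\bar u\|\leq\delta$. Let $m=1-(\bar u,v)=\frac12\|v-\bar u\|^2$. Using \eqref{split}, together with $(\dot{\bar u},\bar u)=0$ and $Lu=0$, we obtain
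\begin{equation*}
\dot m=-(\dot{\bar u},v-\bar u)+(L\bar u,v-u)-E\,(\bar u,v).
\end{equation*}
Let $p>0$ be the infimum of $\sqrt{\beta(a)}$ along the staircase. By \eqref{apriori}, the three terms are at most $\delta(\sqrt{2E}+\delta/2)$, $\delta\sqrt{2E}$, and $-pE+\delta\sqrt E/2$, respectively. Also, $m\leq2E+\delta^2/4$. Hence
\begin{equation}
\label{m-ineq}
\dot m\leq-\tfrac p2\,E+C\delta^2\qquad\text{and}\qquad\dot m\leq-\tfrac p4\,m+C\delta^2 .
\end{equation}
Since $m$ is bounded, integrating the first inequality gives $D\leq C(1+W)$.

To bound $D$ from below, we construct a quantity that stays close to $a$ but can change only when $E$ is positive. By \eqref{lipschitz}, the vector $w=u'/\|u'\|^2$ is well defined and smooth in $a$. It satisfies $(w,u)=0$ and $(w',u)=-(w,u')=-1$. Set $f=a+(w,v)$. Then
\begin{equation*}
f-a=(w,v-u),\qquad \dot f=\dot a\,(w',v-u)-(Lw,v-u)+E\,(w,v).
\end{equation*}
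The vectors $w$, $w'$, $Lw$ and the rate $\dot a$ are bounded. By \eqref{apriori}, both $|f-a|$ and $|\dot f|$ are therefore at most $C\sqrt E$. It follows that
\begin{equation*}
\frac12\frac{d}{d\tau}(f-\bar a)^2=(f-\bar a)\big[\dot f-(1+\epsilon)(a-\bar a)\big]
\leq-(1+\epsilon)\,\delta^2+C\delta\sqrt E+CE .
\end{equation*}
Integration and the Cauchy-Schwarz inequality give $W_{\rm hor}\leq C(1+\sqrt{WD}+D)$. With \eqref{WV}, this implies $W\leq C(1+D)$. We have shown that $1+D_N\asymp1+V_N$, and \eqref{main} follows from \eqref{reduced}.

If $V_\infty=\infty$, then $D_N\to\infty$ and the formula in \eqref{sharp} fails. If $V_\infty<\infty$, then $D_N$ is monotone and bounded, so it converges. Moreover, $\delta$ is Lipschitz and square integrable, so $\delta\to0$. The second inequality in \eqref{m-ineq} then gives $m\to0$, and hence $\|v-u\|\to0$. We may thus replace $(U\sqrt\pi,v)$ in \eqref{reduced} by $(\sqrt\pi,\varphi)$. By \eqref{form}, the only nonzero component of $H_a\sqrt\pi$ is the first, which equals $\sqrt{\pi_1}$. Therefore $\beta\,(\sqrt\pi,\varphi)=\sqrt{\pi_1}\,\varphi_1$. Recalling that $\varphi_1^2=|\beta'|$, we arrive at \eqref{sharp} with
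\begin{equation}
\label{G-def}
G(a)=\frac{1}{\beta(a)}\sqrt{a\,|\beta'(a)|\,e^{-a-\Lambda(a)}} .
\end{equation}

The following condition is convenient in applications:
\begin{equation}
\label{test}
V_\infty<\infty\quad\text{if}\quad \alpha_n=\tilde\alpha_n+\varepsilon_n\quad\text{with}\quad
\sum_n|\tilde\alpha_{n+1}-\tilde\alpha_n|<\infty,\quad\sum_n\frac{\varepsilon_n^2}{n}<\infty .
\end{equation}
Indeed, $\tilde\alpha_n$ differs from its running mean by the bounded quantity $n^{-1}\sum_{k<n}k(\tilde\alpha_{k+1}-\tilde\alpha_k)$. The squared running mean of $\varepsilon_n$ is at most $n^{-1}\sum_{k\leq n}\varepsilon_k^2$. Both expressions are absolutely summable against $1/n$, because $\sum_{n\geq k}n^{-2}\leq2/k$.

The term $D_N$ cannot be dropped in general. For the geometric parent with $R(k)=2^{-k}$ we have $A_n=\log_2n+O(1)$, so $\alpha_n\asymp1$. The staircase has $O(\ln N)$ maximal horizontal stretches, with total duration $\frac12\ln N$. On these stretches $a-\bar a$ grows at rate $2\bar a$, so a stretch of duration $T$ contributes at least $T^3/C$ to $W$. By convexity, $V_N\asymp\ln N$ for large $N$. In this case $S_N$ is smaller than the formula in \eqref{sharp} by a power of $N$.

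We can now say exactly when the scaling description of \cite{bk13} is valid. {\em For any parent and any $0<\theta<1$,}
\begin{equation}
\label{regular}
\frac{S_{\lfloor Nz\rfloor}}{S_N}\to z^{-\theta}\ \text{ for all }z>0
\qquad\text{if and only if}\qquad \alpha_n\to\alpha\ \text{ with }\ \beta(\alpha)=\theta .
\end{equation}
Suppose first that $\alpha_n\to\alpha$. Then $\delta\to0$, and \eqref{m-ineq} gives $m\to0$ and $D(\tau+T)-D(\tau)\to0$ for each fixed $T$. The limit on the left follows from \eqref{reduced}.

For the converse, take $x\geq A_N$ and let $F_N(x)$ be the probability that the sequence is superior and $X_N>x$. If $x_{k+1}$ is the last variable that exceeds $x$, the conditions with $n>k$ hold automatically. Hence, with $S_0=1$ and $s=-N\ln[1-R(x)]$,
\begin{equation}
\label{F-exact}
F_N(x)=R(x)\sum_{k=0}^{N-1}S_k\,[1-R(x)]^{N-1-k}=s\int_0^1dz\,S_{\lfloor Nz\rfloor}\,e^{s(z-1)} .
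\end{equation}
At $x=A_N$ we have $F_N=S_N$ and $s=\alpha_N$, and \eqref{F-exact} can be rearranged as
\begin{equation}
\label{closed}
\alpha_N\int_0^1dz\,\Big(\frac{S_{\lfloor Nz\rfloor}}{S_N}-1\Big)e^{\alpha_Nz}=1 .
\end{equation}
Assume the limit on the left of \eqref{regular}. Potter's bound for regularly varying functions \cite{bgt} gives $S_{\lfloor Nz\rfloor}/S_N\leq Cz^{-\theta'}$ on $0<z\leq1$, for any $\theta'$ between $\theta$ and $1$. The convergence thus holds in $L^1(0,1)$. The integrand in \eqref{closed} is nonnegative, so $\alpha_N$ is bounded. Every limit point $\alpha$ solves $\alpha\int_0^1dz\,(z^{-\theta}-1)e^{\alpha z}=1$. This is equation \eqref{beta-def} with $\beta=\theta$, and it determines $\alpha$ uniquely. This proves \eqref{regular}. In the same situation, \eqref{F-exact} shows that $F_N/S_N$ converges to $s\int_0^1dz\,z^{-\beta}e^{s(z-1)}$, the scaling function proposed in \cite{bk13}.

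\section{Smooth Parent Distributions}

We now evaluate \eqref{sharp} directly in terms of the parent. Suppose that near its upper endpoint, finite or infinite, the parent has a positive and continuously differentiable density $\rho$. Write $x=Q(y)$, where $Q$ is nondecreasing and $y$ is a standard exponential variable. For large $y$ we have $R(Q(y))=e^{-y}$, and we define the local shape parameter
\begin{equation}
\label{xi-def}
\xi(y)=\frac{Q''(y)}{Q'(y)}=\frac{d}{dx}\,\frac{R(x)}{\rho(x)} .
\end{equation}
This is the parameter of the penultimate approximation in extreme value theory \cite{ft,gh}. {\em If $\xi$ has bounded variation on some interval $[y_0,\infty)$ and its limit is smaller than one, then}
\begin{equation}
\label{smooth}
S_N\simeq C\exp\Big[-\int_{y_0}^{\ln N}dy\,\hat\beta\big(\xi(y)\big)\Big],\qquad
\hat\beta(\xi)=\beta\big(\hat\alpha(\xi)\big),\qquad \hat\alpha(\xi)=\Gamma(1-\xi)^{-1/\xi}.
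\end{equation}
Expressions at $\xi=0$ are defined by continuity, so $\hat\alpha(0)=e^{-\gamma}$. For the algebraic tails with index $\mu$ treated in \cite{bk13}, the value of $\alpha$ found there is $\hat\alpha(-1/\mu)$.

Call a sequence $\varepsilon_n$ negligible if $\varepsilon_n\to0$ and $\sum_n|\varepsilon_n|/n<\infty$. To prove \eqref{smooth}, we show that $\alpha_n-\hat\alpha(\xi_n)$ is negligible, where $\xi_n=\xi(\ln n)$. By increasing $y_0$ we may assume $-K\leq\xi\leq\theta$, with $K>0$ and $0<\theta<1$.

The record is $X_n=Q(\ln n+\Delta)$, where $\ln n+\Delta$ is the largest of $n$ exponential variables. The density of $\Delta$ at $s>-\ln n$ is $e^{-s}(1-e^{-s}/n)^{n-1}$, which is at most $\exp(-s-e^{-s}/2)$ for $n\geq2$. We compare the two functions
\begin{equation*}
q_n(s)=\frac{Q(\ln n+s)-Q(\ln n)}{Q'(\ln n)},\qquad k_n(s)=\frac{e^{\xi_ns}-1}{\xi_n}.
\end{equation*}
Both vanish at $s=0$. For $\ln n+s\geq y_0$, their derivatives are $\exp[\int_0^sds'\,\xi(\ln n+s')]$ and $\exp(\xi_ns)$. In this range, therefore,
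\begin{equation}
\label{qk}
|q_n(s)-k_n(s)|\leq s^2\,\omega_n(s)\,e^{\max(\theta s,\,-Ks)},
\end{equation}
where $\omega_n(s)$ is the variation of $\xi$ over the part of $[y_0,\infty)$ between $\ln n$ and $\ln n+s$. A given point lies in this interval only for a set of $n$ with $\sum1/n\leq1+|s|$. Hence $\sum_n\omega_n(s)/n\leq C(1+|s|)$. Also, $\omega_n(s)$ is bounded and tends to zero for fixed $s$. Integrating \eqref{qk} against the bound on the density of $\Delta$ thus gives a negligible sequence.

The remaining event $\ln n+\Delta<y_0$ has probability $(1-e^{-y_0})^n$, and it contributes at most $n\langle|x_1|\rangle(1-e^{-y_0})^{n-1}$ to $\langle|X_n|\rangle$. The quantities $|Q(\ln n)|$ and $1/Q'(\ln n)$, and $|k_n(\Delta)|$ on this event, are bounded by a power of $n$. The contribution of the event is therefore exponentially small, and $\langle q_n(\Delta)\rangle-\langle k_n(\Delta)\rangle$ is negligible.

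The second average is a beta integral,
\begin{equation*}
\langle e^{\xi\Delta}\rangle=\frac{\Gamma(1-\xi)\,\Gamma(n+1)}{n^{\xi}\,\Gamma(n+1-\xi)}
=\Gamma(1-\xi)\,\big[1+O(|\xi|/n)\big],
\end{equation*}
uniformly for $-K\leq\xi\leq\theta$. Thus $\langle k_n(\Delta)\rangle=k_n(s_n^*)+O(1/n)$, with $s_n^*=-\ln\hat\alpha(\xi_n)$. The average record is $A_n=Q(\ln n+s_n)$, where $s_n$ solves $q_n(s_n)=\langle q_n(\Delta)\rangle$. On any fixed interval of $s$, the maximum of $|q_n-k_n|$ is negligible by \eqref{qk}, and $k_n'$ is bounded away from zero. Since $s_n^*$ is bounded and $q_n$ is monotone, $s_n-s_n^*$ is negligible. Finally, $R(A_n)=e^{-s_n}/n$, so $\alpha_n-\hat\alpha(\xi_n)$ is negligible, as claimed.

Condition \eqref{test} now holds with $\tilde\alpha_n=\hat\alpha(\xi_n)$, and $G(\alpha_N)$ has a positive limit. The sum in \eqref{sharp} differs from $\sum_{n\leq N}\hat\beta(\xi_n)/n$ by a convergent sequence. Because $\xi$ has bounded variation, the latter sum in turn differs from the integral in \eqref{smooth} by a convergent sequence. This proves \eqref{smooth}.

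Many common parents have $\xi\to0$, so that $\alpha=e^{-\gamma}$. If also $\int dy\,\xi^2<\infty$, we can expand $\hat\beta$ to first order. Since $\xi$ is the derivative of $\ln Q'$, we obtain
\begin{equation}
\label{width}
S_N\simeq C\,N^{-\beta}\,\sigma_N^{-\nu},\qquad \sigma_N=Q'(\ln N),\qquad \nu=\hat\beta'(0).
\end{equation}
Here $\sigma_N$ is the scale of the fluctuations of the record. From $\ln\hat\alpha=-\gamma-\pi^2\xi/12+O(\xi^2)$ and \eqref{beta-prime}, the exponent is
\begin{equation}
\label{nu}
\nu=\frac{\pi^2}{12}\;e^{\alpha}\Big[\sum_{k\geq0}\frac{\alpha^k}{k!\,(k-\beta)^2}\Big]^{-1},
\qquad\alpha=e^{-\gamma},\quad\beta=\beta(e^{-\gamma}).
\end{equation}
The series equals $2.592+3.911+0.083+0.005+\cdots$, which gives $\nu\approx0.219$.

First, consider the generalized exponential tail $R(x)=\exp(-x^c)$ with $c>0$. Here $Q=y^{1/c}$ and $\xi=(1/c-1)/y$, so
\begin{equation}
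\label{stretched}
S_N\simeq C\,N^{-\beta}\,(\ln N)^{\nu(1-1/c)} .
\end{equation}
The exponent $\beta$ is independent of $c$, as predicted in \cite{bk13}. However, $N^\beta S_N$ tends to zero for $c<1$ and to infinity for $c>1$. Only the simple exponential gives a pure power law in this family.

Next, consider the standard Gaussian parent. The ratio $M(x)=R/\rho$ equals $\int_0^\infty ds\,e^{-xs-s^2/2}$. Both $M$ and $M'$ are monotone, with $M=x^{-1}+O(x^{-3})$ and $M'=O(x^{-2})$, while $x^2=2y+O(\ln y)$. Thus $\xi=M'=O(1/y)$ has bounded variation and is square integrable, and $\sigma_N\simeq(2\ln N)^{-1/2}$. Equation \eqref{width} gives \eqref{gauss}.

Finally, the correction can exceed every power of $\ln N$. For the lognormal variable $e^x$, with $x$ standard Gaussian, we have $Q'=e^xM$ and $\xi=M+M'$, which again has bounded variation. Now $\ln Q'=\sqrt{2y}-\frac12\ln(2y)+o(1)$ and $\xi^2=1/(2y)+O(y^{-3/2})$, and $|\xi|^3$ is integrable. Expanding $\hat\beta$ to second order in \eqref{smooth}, we find
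\begin{equation}
\label{lognormal}
S_N\simeq C\,N^{-\beta}\,e^{-\nu\sqrt{2\ln N}}\,(\ln N)^{\nu/2-\hat\beta''(0)/4}.
\end{equation}

\section{Inferior Records}

The same corrections appear in the probability $I_N$ that $X_n\leq A_n$ for all $n\leq N$. This event requires only that $x_n\leq A_n$ for each $n$. Its probability is a product \cite{bk13}, which in our notation reads
\begin{equation}
\label{IN}
I_N=\exp\Big[-\sum_{n=1}^N\frac{\alpha_n}{n}\Big].
\end{equation}
For the smooth parents of section V, equation \eqref{smooth} therefore holds for $I_N$, with $\hat\alpha$ in place of $\hat\beta$. For instance, Gaussian variables have $I_N\simeq CN^{-\alpha}(\ln N)^{-\pi^2\alpha/24}$ with $\alpha=e^{-\gamma}$.

More generally, suppose that $\alpha_n\to\alpha\in(0,\infty)$ and $\sum_n(\alpha_n-\alpha)^2/n<\infty$. Condition \eqref{test} holds, and we may expand $\beta(\alpha_n)$ to first order in \eqref{sharp}. Comparison with \eqref{IN} gives
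\begin{equation}
\label{duality}
N^{\beta}S_N\simeq C\,\big(N^{\alpha}I_N\big)^{\beta'(\alpha)} .
\end{equation}
Since $\beta'(\alpha)<0$, the two probabilities deviate from their power laws in opposite directions. Within this class, one of them is a pure power law exactly when the other is.

\section{Conclusions}

We have mapped superior sequences exactly onto a self-adjoint evolution whose ground state energy is the exponent of Ben-Naim and Krapivsky. For every parent distribution and every length, the mapping determines $\ln S_N$ within a factor $3/2$. When $\alpha_n$ is bounded away from zero and infinity, each step contributes its own local exponent $\beta(\alpha_n)$, and oscillations of $\alpha_n$ reduce $\ln S_N$ further by an amount of order $V_N$. For smooth parents this yields $S_N$ up to a constant amplitude, including the factors that multiply the power law for Gaussian, generalized exponential, and lognormal variables.

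The proofs of \eqref{bounds}, \eqref{main}, \eqref{sharp}, and \eqref{regular} use only that the thresholds $A_n$ are nondecreasing with $0<R(A_n)<1$. They apply equally to the median record or to any other such benchmark.

Several questions remain open. We have shown that the amplitude $C$ exists and is positive, but we have no closed form for it. When $V_\infty=\infty$, the term $D_N$ is determined only up to constant factors. Our mapping also relies on independence, so it does not cover correlated sequences such as random walks \cite{bk14} or L\'evy flights \cite{gms}.

\end{document}
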